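\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{notation}[definition]{Notation}
\newtheorem{corollary}[definition]{Corollary}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\A{\mathcal A}
\def\hA{\hat{\mathcal A}}

\begin{document}
\title{Bipartite distance-regular graphs; a gap for the\\
second largest eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a bipartite distance-regular graph whose diameter $D$ is at
least 4 and whose valency $k$ is at least 3, and let $\theta_1$ be its second
largest eigenvalue. We show that there is an absolute constant
$\varepsilon>0$ for which the following holds: either
$\theta_1\le k^{1-\varepsilon}$, or the halved graphs of $\Gamma$ are
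$Q$-polynomial and the intersection array of $\Gamma$ is on an explicit list.
The list consists of the arrays of the cubes, folded cubes, doubled Odd graphs
and doubled Grassmann graphs, the arrays of dual polar type, and two further
types of array that we do not rule out. We make no assumption about the
subconstituent algebra, the girth or the automorphism group. We deduce that if
the array is not on the list, then every eigenvalue other than $\pm k$ has
multiplicity at least $|X|^\delta$, where $X$ is the vertex set and $\delta>0$
is an absolute constant.

\medskip\noindent
{\bf Keywords}. Distance-regular graph, $Q$-polynomial property, Krein
condition, spectral gap.\\
{\bf 2020 Mathematics Subject Classification}. Primary 05E30; Secondary 05C50
\end{abstract}

\section{Introduction}

Throughout, $\Gamma$ is a bipartite distance-regular graph with vertex set $X$,
diameter $D\ge4$, valency $k\ge3$, intersection numbers $b_i,c_i$, and
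eigenvalues $\theta_0>\theta_1>\cdots>\theta_D$ (Section 2 has the notation).
Few examples of large diameter are known. They are the cubes, the folded cubes,
the doubled Odd graphs, the doubled Grassmann graphs, and some graphs with the
intersection array of a bipartite dual polar graph \cite{bcn,dkt}. A new family
of the last kind was found recently \cite{qxgk}. Bannai and Ito conjectured
that every primitive distance-regular graph of large enough diameter is
$Q$-polynomial \cite[p.~312]{bi}. The halved graphs of $\Gamma$ are primitive
unless $\Gamma$ is antipodal of even diameter, so one expects them to be
$Q$-polynomial when $D$ is large. This is so in all the examples.

\medskip\noindent
Most work on $\Gamma$ starts from an exact algebraic hypothesis. Caughman
\cite{caughman} and Miklavi\v c \cite{mik} found the intersection arrays for
which $\Gamma$ is $Q$-polynomial and $D\ge9$. Curtin \cite{curtin} studied the
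modules of small endpoint for the subconstituent algebra, and MacLean
\cite{maclean} studied the taut graphs. MacLean and Terwilliger \cite{mt}
completed the description of the thin irreducible modules with endpoint 2. The
eigenvalue $\theta_1$ is prominent in their description, since the local
eigenvalue of such a module is at least $-1-b_2b_3(\theta_1^2-b_2)^{-1}$.

\medskip\noindent
In this paper we ask what follows from the size of $\theta_1$ alone. The
distance-regular graphs with $\theta_1=b_1-1$ are described by a theorem of
Terwilliger and Neumaier \cite[Theorem 4.4.11]{bcn}. Under further hypotheses,
Kivva \cite{kivva} treated the case in which $\theta_1/b_1$ is close to 1. These
results do not reach the dual polar or doubled Grassmann graphs, where
$\theta_1/k$ can be arbitrarily small. What all the above examples have in
common is that $\theta_1\ge k^{1-O(1/D)}$.

\medskip\noindent
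Our main result is Theorem \ref{main}. We show that there is an absolute
constant $\varepsilon>0$ such that if $\theta_1>k^{1-\varepsilon}$, then the
halved graphs of $\Gamma$ are $Q$-polynomial. More precisely, either $\Gamma$
has the array of a folded cube, or there is an integer $q\ge1$ such that
\begin{equation}\label{array}
c_{2i}=c_2[i],\qquad c_{2i+1}=1+(c_3-1)[i],\qquad
[i]=1+q+\cdots+q^{i-1},
\end{equation}
for all subscripts up to $D$. We show that the array is then of known type
unless $c_3\in\{q,q+1\}$. In Corollary \ref{cor} we show that for every other
$\Gamma$, all nontrivial multiplicities are at least a fixed power of $|X|$.
Thus, for halved graphs, the conjecture of Bannai and Ito is reduced to the
case $\theta_1\le k^{1-\varepsilon}$. That case remains open. We do not compute
$\varepsilon$.

\medskip\noindent
The proof goes as follows. When $\theta_1$ is large, the Krein conditions force
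the integers $c_{l+1}-c_l$ to be very nearly the moments of a positive measure
(Section 5). The degenerate measures are treated in Section 6. In the remaining
case we bound the density of the spectrum, and use this to obtain an exact
formula for the first few $c_l$ (Sections 7, 8). The absolute bound then puts
the cosines for $\theta_1$ on an algebraic curve, and this determines them
(Section 9). Finally we extend the formula to all of the $c_l$ (Section 10).

\section{Preliminaries concerning bipartite distance-regular graphs}

In this section we fix notation and list the results that we quote. Standard
facts can be found in \cite{bi,bcn,dkt}.

We have $c_0=b_D=0$ and $b_l+c_l=k$. The $c_l$ are nondecreasing, and
$c_i\le b_j$ if $i+j\le D$. We write $\Gamma_l(x)$ for the set of vertices at
distance $l$ from $x$, and $k_l$ for its size. Put
\[
s_l=c_{l+1}-c_l,\qquad S=\{\theta_i/k\;|\;0\le i\le D\},\qquad t=\theta_1/k .
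\]
Then $S=-S$. For $w\in S$ let $m(w)$ be the multiplicity of $kw$. The
$\theta_i$ are the eigenvalues of the symmetric tridiagonal matrix $J$, indexed
by $0,\ldots,D$, with zero diagonal and $(l-1,l)$-entry
$h_l=\sqrt{b_{l-1}c_l}$. Define polynomials $u_0,\ldots,u_D$ by $u_0=1$ and
\begin{equation}\label{rec}
c_lu_{l-1}(y)+b_lu_{l+1}(y)=ky\,u_l(y)\qquad(0\le l<D).
\end{equation}
For $w\in S$ the $u_l(w)$ are the cosines for $kw$. They satisfy
$u_{D-1}(w)=wu_D(w)$ and $m(w)=|X|/\sum_lk_lu_l(w)^2$.

\begin{lemma}\label{mt}
We have $u_{l-1}(t)>u_{l+1}(t)$ for $1\le l\le D-1$, and
$c_lb_{l+1}\le\theta_1^2$ for $1\le l\le D-2$.
\end{lemma}
\begin{pf}
The difference $u_{l-1}(t)-u_{l+1}(t)$ is a positive multiple of the number
$p_{l-1}(\theta_1)$ of \cite{mt}, which is positive by \cite[Lemma 5.5]{mt}. On
the module with endpoint 1 the adjacency matrix has eigenvalues
$\theta_1,\ldots,\theta_{D-1}$, and in an orthonormal basis it has the entries
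$\sqrt{c_lb_{l+1}}$ \cite[Section 10]{mt}.
\end{pf}

\begin{lemma}\label{known}
The following (i)--(iv) hold.
\begin{description}
\item[{\rm (i)}] {\rm\cite{bdkm}} For each $k\ge3$ there are finitely many
distance-regular graphs of valency $k$.
\item[{\rm (ii)}] {\rm\cite{rs}; see also \cite{cuypers,koolen}.} If $D\ge5$,
$c_2=1$ and $c_3=c_4>1$, then $\Gamma$ is a doubled Odd graph or a doubled
Grassmann graph.
\item[{\rm (iii)}] {\rm\cite[Lemma 4.3.5, Proposition 4.3.6]{bcn}} If $c_2=2$
and $c_3=3$, then $\Gamma$ is covered by the $k$-cube. So each eigenvalue of
$\Gamma$ is $k-2j$ for an integer $j$ with $0\le j\le k$.
\item[{\rm (iv)}] {\rm\cite{bhp}} For all large $x$ there is a prime in
$[x-x^{0.525},x]$.
\end{description}
\end{lemma}

A distance-regular graph of diameter $D'$ has {\it classical parameters}
$(D',q,\alpha,B)$ if its intersection numbers are $c_i'=[i](1+\alpha[i-1])$ and
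$b_i'=([D']-[i])(B-\alpha[i])$. If $D'\ge3$, then $q$ is an integer, the graph
is $Q$-polynomial, and one of its multiplicities is
\begin{equation}\label{clmult}
\frac{q[D']B\,(1+\alpha[D'-2]+q^{D'-2}B)}{(B-\alpha+q)(1+\alpha[D'-1])} .
\end{equation}
See \cite[Proposition 6.2.1, Corollary 8.4.2, Theorem 8.4.3]{bcn}. The halved
graphs of $\Gamma$ have $D'=\lfloor D/2\rfloor$, $c_i'=c_{2i}c_{2i-1}/c_2$ and
$b_i'=b_{2i}b_{2i+1}/c_2$.

\section{Some measures on the spectrum}

We now restate the Krein conditions and the absolute bound. Let
$w_1,\ldots,w_r\in S$. The entrywise product of the corresponding primitive
idempotents is positive semidefinite, with rank at most $\prod m(w_i)$.
Expanding it in the primitive idempotents, we obtain a probability measure
$\nu=\nu_{w_1,\ldots,w_r}$ on $S$ such that
\[
\int u_l\,d\nu=u_l(w_1)\cdots u_l(w_r)\qquad(0\le l\le D).
\]
Each $w$ in the support of $\nu$ satisfies $m(w)\le\prod m(w_i)$. Also
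$\nu_{w,w}(\{1\})=1/m(w)$.

Let $\partial_l$ be the distance from its starting point of a simple random
walk on $\Gamma$ after $l$ steps. Then $y^l=\E\,u_{\partial_l}(y)$ for
$y\in S$, so
\begin{equation}\label{walk}
\int y^l\,d\nu_{w,w}(y)=\E\,u_{\partial_l}(w)^2 .
\end{equation}
Writing $u_l=u_l(w)$, we find from (\ref{rec}) that for $0\le l<D$,
\begin{equation}\label{var}
\frac{c_lu_{l-1}^2+b_lu_{l+1}^2}{k}=w^2u_l^2+\varphi_l,\qquad
\varphi_l=\frac{c_l}{b_l}(u_{l-1}-wu_l)^2 .
\end{equation}

\begin{lemma}\label{prod}
For $w,w'\in S$ there exists $w''\in S$ with
$|w''-ww'|^2\le(1-w^2)(1-w'^2)/(k-1)$.
\end{lemma}
\begin{pf}
Using $u_1$ and $u_2$ we find that $\nu_{w,w'}$ has mean $ww'$, and that its
variance is the right-hand side.
\end{pf}

\begin{lemma}\label{ratio}
Let $w\in S$ with $0<w<1$, and let $1\le L\le D$. Assume $c_l\le kw^2/4$ for
$l<L$. Then $w/2\le u_{l+1}(w)/u_l(w)\le w$ for $l<L$. Moreover $L<D$.
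\end{lemma}
\begin{pf}
The ratios $x_l$ satisfy $x_0=w$ and $b_lx_l=kw-c_l/x_{l-1}$, so the bounds
follow by induction. If $L=D$ they contradict $u_{D-1}(w)=wu_D(w)$.
\end{pf}

\begin{lemma}\label{mult}
Let $L\le D$ be even and let $0<\tau\le1/2$. Assume $c_l\le k\tau^2$ for $l<L$.
Then $m(w)\ge(4\tau)^{-L}$ for all $w\in S$ with $|w|\le\tau$.
\end{lemma}
\begin{pf}
By (\ref{rec}) and induction, $|u_l(w)|\le(2\tau)^l$ for $l\le L$. The
probability that $\partial_L=L-2i$ is at most $\binom Li\tau^{2i}$. By
(\ref{walk}),
\[
\frac1{m(w)}\le\int y^Ld\nu_{w,w}
\le\sum_{i\le L/2}\binom Li\tau^{2i}(2\tau)^{2L-4i}\le(4\tau)^L .
\]
\end{pf}

\section{An inequality for the intersection numbers}

The next lemma shows that growth of the first few $c_l$ persists along the whole
array. Logarithmic diameter bounds of a related kind have been obtained by Chen
\cite{chen}.

\begin{lemma}\label{growth}
For $j\ge1$ we have
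\begin{align*}
(b_{i+j-1}/k)^j\,(1+c_ic_j/k)&\le1\qquad(0\le i\le D-j),\\
(c_{i-j+1}/k)^j\,(1+b_ic_j/k)&\le1\qquad(j\le i\le D).
\end{align*}
Consequently $c_{i+j-1}\ge\min(c_ic_j,k)/(4j)$ and
$b_{i-j+1}\ge\min(b_ic_j,k)/(4j)$ in these respective ranges.
\end{lemma}
\begin{pf}
Fix $x,x'$ at distance $i$, and choose $v\in\Gamma_j(x)$ uniformly. Put
$C=\Gamma_1(x)\cap\Gamma_{j-1}(v)$. Each neighbour of $x$ lies in $C$ with
probability $c_j/k$. For distinct neighbours $a,a'$ of $x$, the event $a\in C$,
$a'\notin C$ occurs for exactly $|\Gamma_{j-1}(a)\cap\Gamma_{j+1}(a')|$ choices
of $v$. This is an intersection number. So all pairs of neighbours lie in $C$
with the same probability, namely $c_j(c_j-1)/(k(k-1))$.

Therefore $|C\cap\Gamma_{i-1}(x')|$ has mean $\lambda=c_ic_j/k$ and second
moment at most $\lambda+\lambda^2$. By the Cauchy--Schwarz inequality it
vanishes with probability at most $1/(1+\lambda)$. It does vanish if
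$v\in\Gamma_{i+j}(x')$, and this has probability
$b_i\cdots b_{i+j-1}/(b_0\cdots b_{j-1})$. The first inequality follows. For
the second use $C\cap\Gamma_{i+1}(x')$ and the event $v\in\Gamma_{i-j}(x')$.
For the last assertion use $1-x\ge e^{-2x}$ on $[0,1/2]$ and
$\log(1+x)\ge\min(x,1)/2$ for $x\ge0$.
\end{pf}

\section{The numbers $s_l$ as moments}

We will prove the main theorem by compactness. From here through Section 10 we
adopt the following convention.

\begin{notation}\label{A}\rm
Let $\Gamma$ run through a sequence of bipartite distance-regular graphs with
$D\ge4$, $k\to\infty$ and $t\ge k^{-o(1)}$. Asymptotic notation refers to this
sequence. We pass to subsequences freely, and assertions are meant for large
$k$. Put $\nu=\nu_{t,t}$. Let $\sigma$ be the image of the positive measure
$k(1-t^2)^{-2}(y-t^2)^2d\nu(y)$ under $y\mapsto z=y/t^2$, and put
$M_l=\int z^ld\sigma$. Observe that $|z|\le t^{-2}$ on the support of $\sigma$,
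and that $M_0=k/(k-1)$.
\end{notation}

\begin{lemma}\label{moment}
With reference to Notation \ref{A}, assume $c_0+\cdots+c_l\le k^{1/5}$. Then
$l+1<D$ and $M_l=s_l+O(k^{-1/2})$, uniformly in $l$.
\end{lemma}
\begin{pf}
By Lemma \ref{ratio} we have $l+1<D$, and $x_i=u_{i+1}(t)/u_i(t)$ lies in
$[t/2,t]$ for $i\le l$. Put $e_i=1-tx_i$. By (\ref{rec}),
\[
t-x_i=\frac{c_ie_{i-1}}{b_ix_{i-1}},\qquad e_i=1-t^2+t(t-x_i).
\]
By induction $e_i=(1-t^2)(1+O(c_i/k))$ and $x_i=t(1+O(c_i/(kt^2)))$. Put
$\omega=k^{-4/5}t^{-4}$, and take $w=t$ in (\ref{var}). For $i\le l+1$ we get
\[
\varphi_i=(c_i/b_i)\,t^{2i-2}(1-t^2)^2(1+O(\omega)).
\]
The probability that $\partial_i=i-2j$ is at most
$((c_0+\cdots+c_{i-1})/k)^j\le k^{-4j/5}$. Hence
$V_i=\E\,\varphi_{\partial_i}$ satisfies $V_i=\varphi_i(1+O(\omega))$. By
(\ref{walk}) and (\ref{var}) we have $V_i=\int(y-t^2)y^id\nu$. Therefore
\begin{equation}\label{Ml}
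M_l=\frac{k(V_{l+1}-t^2V_l)}{(1-t^2)^2t^{2l}}
=\frac{kc_{l+1}}{b_{l+1}}(1+O(\omega))-\frac{kc_l}{b_l}(1+O(\omega)).
\end{equation}
We may assume $l\ge1$. Let $l'$ be the even one of $l-1,l-2$. By (\ref{Ml}) for
$l'$ we have $|M_l|\le t^{-4}M_{l'}\le2t^{-4}c_l$. So (\ref{Ml}) gives
$c_{l+1}\le k^{1/5+o(1)}$, and then $|M_l-s_l|\le k^{-3/5+o(1)}$.
\end{pf}

\begin{corollary}\label{cases}
With reference to Notation \ref{A}, we have $D\to\infty$. On a subsequence, one
of the following holds:
(a) $s_l=0$ for each fixed $l\ge1$;
(b) $s_l=1$ for each fixed $l$;
(c) $c_2=1$ and $c_3=c_4=2$;
(d) $s_2\ge1$ and $s_4\ge2s_2$.
\end{corollary}
\begin{pf}
For fixed $l$ we have $|M_l|\le k^{o(1)}$, so by induction Lemma \ref{moment}
applies to $l$. The $s_l$ are nonnegative integers, so the Cauchy--Schwarz
inequality gives $s_1^2\le s_2$ and $s_2^2\le s_4$. If (d) fails, then
$s_2=0$, or $s_1=s_2=1$, or $(s_1,s_2,s_4)=(0,1,1)$. Let $R$ be $z$, $z-1$ or
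$z^2-1$ respectively. Then $\int R^2d\sigma=O(k^{-1/2})$, so
$\int Rz^ld\sigma=o(1)$ for fixed $l$. This gives (a), (b) or (c).
\end{pf}

In case (c), Lemma \ref{known}(ii) shows that $\Gamma$ is a doubled Odd graph.

\section{The cases (a) and (b)}

In this section we compare $\Gamma$ with a graph $\Gamma^0$, which is the
$k$-regular tree or the $k$-cube. Its parameters carry a superscript 0. For
$w\in S$ define a linear functional $\nu^0$ on polynomials by
$\nu^0(u_l^0)=u_l^0(w)^2$. Suppose that $c_l=c_l^0$ for $l<L$, and that
$b_L,b_L^0>0$. Then $\nu_{w,w}$ and $\nu^0$ agree in degrees at most $L$. Apply
both to $yu_L(y)$ and use (\ref{var}). For each monic $g$ of degree $L+1$ we
get
\begin{equation}\label{compare}
\int g\,d\nu_{w,w}-\nu^0(g)=\frac{b_0\cdots b_{L-1}}{k^L}
\Bigl(\frac{c_L}{b_L}-\frac{c_L^0}{b_L^0}\Bigr)
\bigl(u_{L-1}(w)-wu_L(w)\bigr)^2 .
\end{equation}

\begin{theorem}\label{cube}
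With reference to Corollary \ref{cases}, case (a) does not occur. In case (b),
$\Gamma$ has the intersection array of the $D$-cube or the folded $2D$-cube.
\end{theorem}
\begin{pf}
There exists $w\in S$ with $k^{-o(1)}\le w\le1/2$. Indeed, if $t>1/2$, apply
Lemma \ref{prod} to the square of the least element of $S$ above $1/2$. Suppose
that $L$ is least with $c_L\ne c_L^0$, and that $c_L^0\le k^{0.7}$. Then
$L\to\infty$. By Lemma \ref{ratio} we have $L<D$, and the right-hand side of
(\ref{compare}) has absolute value at least $k^{-1}(w^2/5)^L=k^{-o(L)}$. In
each case we contradict this by a choice of $g$.

(a) Let $\Gamma^0$ be the tree, so that $L$ exists. Let $\lambda\sim w$ be the
larger root of $(k-1)\lambda^2-kw\lambda+1=0$. Then $u_l^0(w)$ is a combination
of $\lambda^l$ and $((k-1)\lambda)^{-l}$ with bounded coefficients. So
$f_l=u_l^0(w)^2$ has the form $C\lambda^{2l}+O(k^{-l/2})$ with $C$ bounded.
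Define an operator $P$ on sequences by $(Pf)_0=f_1$ and
$(Pf)_l=(f_{l-1}+(k-1)f_{l+1})/k$. Then $\nu^0(g)=(g(P)f)_0$.

Put $y_0=(\lambda^{-2}+(k-1)\lambda^2)/k$. In the norm $\sup_l|f_l|k^{l/2}$,
the sequence $(P-y_0)f$ is bounded and $P$ has norm at most $2/\sqrt k$. Hence
$\nu^0((y-y_0)^2y^i)=O((2/\sqrt k)^i)$. Take $g=(y-y_0)^2y^{L-1}$, and let $i$
be the even one of $L-2,L-3$. On $S$ we have $|g|\le(y-y_0)^2y^i$, and this
bound has degree at most $L$. So the left-hand side of (\ref{compare}) is
$O((2/\sqrt k)^{L-3})$, a contradiction.

(b) Let $\Gamma^0$ be the cube. By Lemma \ref{known}(iii), $w=1-2j/k$ for an
integer $j$. Here $\nu^0$ is the distribution of $1-2|I\triangle I'|/k$, where
$I,I'$ are independent uniform $j$-subsets of a $k$-set. Hoeffding's inequality
\cite{hoeffding} gives $\nu^0(|y-w^2|>x)\le2e^{-kx^2/8}$. So
$\nu^0((y-w^2)^{2i})\le2(8i/k)^i$. Take $g=(y-w^2)^{L+1}$, and bound $|g|$ by
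$4(y-w^2)^{2i}$ with $2i\in\{L-1,L\}$. The left-hand side of (\ref{compare}) is
then $O((4k^{-0.3})^{(L-1)/2})$, a contradiction. Thus $c_l=l$ for
$l\le k^{0.7}$.

By Lemma \ref{known}(iv) there is a prime $k-i$ with $2\le i\le k^{0.6}$.
Modulo this prime we have $b_i\equiv0$. So the intersection matrix of $\Gamma$
becomes block triangular, and its leading block is the intersection matrix of
the $i$-cube. Hence some eigenvalue $k-2j$ of $\Gamma$ is congruent to $i-2$,
that is, $j=1$ or $j=k-i+1$. As $S=-S$, it follows that $\theta_1=k-2j$ for
some $j\le k^{0.6}$.

Now take $w=t$. The support of $\nu^0$ is $\{1-4h/k\;|\;0\le h\le j\}$. The
positive measure $\nu$ agrees with $\nu^0$ in degrees at most $2j+2$, so
$\nu=\nu^0$. In particular $k-4$ is an eigenvalue, so $j\le2$. By Lemma
\ref{mt} we have $u_{L-1}(t)\ne tu_L(t)$ for $L<D$. By induction on $L$, this
gives first $L<k$ and then, by (\ref{compare}), $c_L=L$. Finally
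$u_{D-1}(t)=tu_D(t)$, so $D=k$ or $u^0_{D-1}(t)=u^0_{D+1}(t)$. Since $u^0_l(t)$
is $1-2l/k$ or $1-4l(k-l)/(k(k-1))$, we get $k=D$ or $k=2D$.
\end{pf}

\section{The spacing of the eigenvalues}

We turn to case (d). For even $l$ the ratio $M_{l+2}/M_l$ is nondecreasing and
at most $t^{-4}$. For $l\ge2$ it is at least $2-O(k^{-1/2})$. In particular
$t<0.85$.

\begin{notation}\label{B}\rm
With reference to Notation \ref{A}, assume case (d) of Corollary \ref{cases}.
Let $n$ be the least even integer with $M_n\ge k^{1/6}$.
\end{notation}

\noindent
Observe that $M_n=k^{1/6+o(1)}$, $n\to\infty$ and $n=O(\log k)$. By induction
Lemma \ref{moment} applies to all $l\le n+2$. For even $l\le n+2$ we thus have
$c_{l+1}\asymp s_l\asymp M_l$ and $s_l\ge2^{l/2-2}$.

\begin{lemma}\label{levels}
With reference to Notation \ref{B}, we have $D=O(n)$. For $0\le\eta\le1$, the
number of $l$ with $\min(b_l,c_l)\ge k^{1-\eta}$ is $O(1+\eta\log k)$.
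\end{lemma}
\begin{pf}
Fix odd constants $j_0,j_1$ such that $c_{j_0}\ge8j_0$ and
$4j_0/c_{j_1}\le0.71^{j_1}$. This is possible since $c_j\ge2^{(j-5)/2}$ for
fixed odd $j$. Let $j\le n+1$ satisfy $c_j\ge8j$. Start at the first index with
$c_l\ge k^{1-\eta}$ and apply Lemma \ref{growth} repeatedly, stopping if we run
out of indices. Within
\begin{equation}\label{count}
O\bigl(j+\eta j\log k/\log(c_j/(4j))\bigr)
\end{equation}
indices we reach $c_l\ge k/(4j)$. Using $j_0$, we reach $c_l\ge k/(4j_0)$
within $O(\log j)$ further indices. Using $j_1$ once, we reach $c_l\ge0.29k$.
The same argument applies to the $b_l$ from the other end.

The remaining indices form an interval on which $b_l,c_l\ge0.29k$, and so
$h_l\ge0.45k$. If its length were unbounded, the characteristic vectors of two
long, separated subintervals would give $\theta_1\ge(0.9-o(1))k$. This
contradicts $t<0.85$. So the number in the statement is bounded by
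(\ref{count}). Take $j=j_0$ for the second assertion, and $j=n+1$, $\eta=1$ for
the first.
\end{pf}

\begin{lemma}\label{spacing}
With reference to Notation \ref{B}, let $w,w'\in S$ with
$w'>w\ge k^{-o(1)}$. Then $w'-w\ge k^{-o(1)}$.
\end{lemma}
\begin{pf}
Put $\theta=kw$ and $\delta=(w'-w)/w$. Let $l_1,l_2$ be the first and last $l$
with $h_l>\theta/4$; these exist since $J$ has norm $k$. For $l_1\le l\le l_2$,
both $c_l$ and $b_{l-1}$ are at least $\theta^2/(16k)$, and one of them is at
least $k/2$. So $h_l\ge\theta/6$. By Lemma \ref{levels}, $l_2-l_1=o(\log k)$.

In the span of the eigenvectors of $J$ for $kw$ and $kw'$, choose a unit vector
$f$ with $f_{l_1-1}=0$. Then $\|(J-\theta)f\|\le\delta\theta$. The block of $J$
on the indices below $l_1-1$ has norm at most $\theta/2$, so the corresponding
part of $f$ has norm at most $2\delta$. For $l_1\le l\le l_2$,
\[
|f_l|\le6|f_{l-1}|+(h_{l-1}/h_l)|f_{l-2}|+6\delta,
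\]
where the middle term is absent if $l=1$. Now
$h_{l-1}/h_l\le(b_{l-2}/b_{l-1})^{1/2}$. These bounds are at least 1, and their
product is at most $(k/b_{l_2-1})^{1/2}\le k^{o(1)}$. Hence
$|f_l|\le k^{o(1)}\delta$ for $l\le l_2$. The block on the indices above $l_2$
also has norm at most $\theta/2$, so that part of $f$ has norm at most
$|f_{l_2}|+2\delta$. Thus $1\le k^{o(1)}\delta$.
\end{pf}

\begin{definition}\label{adm}\rm
With reference to Notation \ref{B}, call an even integer $n'$ {\it admissible}
if $n/3\le n'\le n$ and $M_{n'}\ge k^\eta$ for some constant $\eta>0$. For such
$n'$ put $\Lambda=M_{n'+2}/M_{n'}$.
\end{definition}

\noindent
We have $2-o(1)\le\Lambda\le k^{o(1)}$, and $M_l\le2\Lambda^{l/2}$ for even
$l\le n'+2$. In particular $n\log\Lambda/\log k$ is bounded away from 0.

\begin{lemma}\label{window}
With reference to Definition \ref{adm}, let $\tau\ge k^{-o(1)}$ and
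$\Lambda\le\Lambda'\le k^{o(1)}$. Then
$|S\cap[\tau,\Lambda'\tau]|=O(n\log\Lambda'/\log k)$. The implied constant does
not depend on $\tau$ or $\Lambda'$.
\end{lemma}
\begin{pf}
Let $l\le n'$ be even. The entry $a=(J^2)_{ll}$ is at least $kc_{l+1}/2$, and
$(J^4)_{ll}\le3kc_{l+2}a$. So the $(l,l)$-entry of $(J^2-a/2)(J^2-6kc_{l+2})$
is negative. Hence there is an eigenvalue $\theta$ with
$c_{l+1}/4\le\theta^2/k\le6c_{l+2}$. It follows that for some constant $C$,
every interval $[x,C\Lambda^2x]$ inside $[k^{\eta/2},k^\eta]$ contains a number
$\theta^2/k$.

We can therefore choose a set $S'\subseteq S$ of numbers at least
$k^{-1/2+\eta/4}$, with consecutive ratios at least $2\Lambda'$, whose size is
at least a constant times $\log k/\log\Lambda'$. Consider the products $ww'$
with $w\in S\cap[\tau,\Lambda'\tau]$ and $w'\in S'$. By Lemma \ref{spacing},
any two differ by at least $k^{-1/2+\eta/4-o(1)}$. By Lemma \ref{prod}, each is
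within $O(k^{-1/2})$ of $S$. So there are at most $D+1=O(n)$ of them.
\end{pf}

\section{A formula for the first intersection numbers}

In this section we pass from approximate statements to exact ones. We use the
pigeonhole method by which Pisot showed that certain integer sequences are
linearly recurrent. Let $\langle\;\rangle$ be the linear functional on
polynomials with $\langle z^l\rangle=s_l$.

\begin{lemma}\label{pisot}
With reference to Definition \ref{adm}, there exist an integer
$d=O(n\log\Lambda/\log k)$ and a nonzero $R\in\Z[z]$ of degree less than $2d$,
such that $\langle R^2\rangle=0$ and $\log\Lambda=O(\log M_{4d})$.
\end{lemma}
\begin{pf}
By Lemma \ref{window}, the number $N$ of atoms of $\sigma$ with
$\Lambda^{-2}\le|z|\le\Lambda^2$ is $O(n\log\Lambda/\log k)$. Let $d$ be the
larger of $2N$ and a sufficiently large constant. Then $d=o(n)$. Since
$\log M_l$ is convex for even $l$, we have $M_{4d}=k^{o(1)}$. Put
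$T=M_{4d}^{1/2}\le2\Lambda^d$ and $H=\lceil4d^2T\rceil$.

Consider the $(H+1)^d$ polynomials $\sum_{i=d}^{2d-1}R_iz^i$ with integer
coefficients $0\le R_i\le H$. At each of the $N$ atoms, the value times
$\sigma(\{z\})^{1/2}$ lies in $[-dHT,dHT]$. Since $(H+1)^d>(4d^2HT+1)^N$, two
of the polynomials have a difference $R$ with
$\sigma(\{z\})^{1/2}|R(z)|\le1/(2d)$ at all $N$ atoms. These atoms contribute
at most $1/4$ to $\int R^2d\sigma$. The atoms with $|z|<\Lambda^{-2}$
contribute at most $2d^2H^2\Lambda^{-4d}<1/4$. Those with $|z|>\Lambda^2$
contribute at most $d^2H^2M_{n'}\Lambda^{-2(n'-4d)}=o(1)$.

If $R^2z^l$ has degree at most $n+2$, then the integer $\langle R^2z^l\rangle$
is within $k^{-1/2+o(1)}$ of $\int R^2z^ld\sigma$. So $\langle R^2\rangle=0$.
Suppose $\langle R^2z^l\rangle=0$ with $l$ even. Since $|z|\le t^{-2}$, the
integrals of $R^2z^{l+1}$ and $R^2z^{l+2}$ are at most $k^{-1/2+o(1)}$ in
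absolute value. By induction $\langle R^2z^l\rangle=0$ up to degree $n+2$. This
recurrence gives
\[
s_{n'+2}\le d^2H^2\max_{l\le n'+1}s_l=O(d^2H^2M_{n'+2}\Lambda^{-1/2}).
\]
So $\Lambda^{1/2}=O(d^6M_{4d})$. Since $M_{4d}\ge2^{2d-3}$, the result follows.
\end{pf}

\begin{lemma}\label{atoms}
With reference to Notation \ref{B}, the integer $n'=2\lfloor n/4\rfloor$ is
admissible, and for it $\Lambda=k^{O(1/n)}$. There are a bounded number of
distinct real numbers $\zeta\ne1$, and weights $\sigma_\zeta>0$, such that
\begin{equation}\label{sl}
s_l=\sum_\zeta\sigma_\zeta\zeta^l\qquad(0\le l\le n').
\end{equation}
The $\zeta$ and $\sigma_\zeta$ are algebraic of bounded degree and height
$\Lambda^{O(1)}$. Each $t^2\zeta$ is within $k^{-1/5}$ of $S$.
\end{lemma}
\begin{pf}
First apply Lemma \ref{pisot} to the admissible integer $n$. It shows that
$d^{-1}\log M_{4d}$ is at least a constant times $n^{-1}\log k$, where
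$d=o(n)$. By convexity $n'=2\lfloor n/4\rfloor$ is admissible. For this $n'$ we
have $\Lambda^{(n-n')/2}\le M_n$, so $\Lambda=k^{O(1/n)}$. Now apply Lemma
\ref{pisot} to $n'$. This time $d$ is bounded.

The principal minors of $(s_{i+j})_{0\le i,j<2d}$ are integers, and are within
$o(1)$ of those of $(M_{i+j})$. So this matrix is positive semidefinite, and it
is singular. Let $R_0$ be a primitive integer polynomial of least degree with
$\langle R_0^2\rangle=0$. By Cramer's rule its coefficients are bounded by
$\Lambda^{O(1)}$. By Gauss quadrature its zeros $\zeta$ are real and simple,
and (\ref{sl}) holds for $l<2\deg R_0$ with
$\sigma_\zeta=\langle\ell_\zeta^2\rangle>0$. Here
$\ell_\zeta=R_0/((z-\zeta)R_0'(\zeta))$. We have
$\int R_0^2d\sigma\le k^{-1/2+o(1)}$. For $l\le n'$ we have
$M_{2l}\le k^{1/6+o(1)}$, so $\int R_0z^ld\sigma=o(1)$ by the Cauchy--Schwarz
inequality. Hence $\langle R_0z^l\rangle=0$, and (\ref{sl}) follows.

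A nonzero algebraic number of bounded degree and height $k^{o(1)}$ has absolute
value $k^{o(1)}$. Hence $\int\ell_\zeta^2d\sigma\ge k^{-o(1)}$, whereas
$\int(z-\zeta)^2\ell_\zeta^2d\sigma\le k^{-1/2+o(1)}$. So $\sigma$ has mass at
least $k^{-o(1)}$ within $k^{-1/5}$ of $\zeta$. This gives the last assertion.

Suppose $\zeta=1$. By Lemma \ref{spacing} there is just one $y_0\in S$ within
$k^{-1/5}$ of $t^2$, and the rest of $S$ is at distance at least $k^{-o(1)}$
from $t^2$. The measure $\nu$ has mean $t^2$ and variance $O(1/k)$. So its mass
away from $y_0$ is at most $k^{-1+o(1)}$, and then
$|y_0-t^2|\le k^{-1+o(1)}$. Thus $\sigma(\{y_0/t^2\})\le k^{-1+o(1)}$, a
contradiction.
\end{pf}

\begin{theorem}\label{laurent}
With reference to Lemma \ref{atoms}, put $q=\max\zeta^2$ and $L=n'/2-1$. Then
$q\ge2$ and $\log q\asymp n^{-1}\log k$. There exist a constant integer
$p\ge1$ and real Laurent polynomials $F,G$ such that, with $\rho=q^{1/p}$,
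\[
c_{2l}=F(\rho^l)\quad(1\le l\le L),\qquad
c_{2l+1}=G(\rho^l)\quad(0\le l\le L).
\]
The exponents in $F,G$ are bounded, and the coefficients are at most $k^{o(1)}$
in absolute value. The highest terms of $F(Z),G(Z)$ are $fZ^p,gZ^p$, with
$f,g\ge k^{-o(1)}$.
\end{theorem}
\begin{pf}
We have $2s_2\le s_4\le qs_2$, $s_{n'}\le q^{n'/2}$ and $q\le\Lambda^{O(1)}$.
This gives the assertions about $q$.

Let $\zeta\ne0$ and fix an integer $K$. Each of $t^2$, $t^2\sqrt q$,
$t^2|\zeta|$ is within $k^{-1/5}$ of $S$. So by Lemma \ref{prod}, each number
\[
t^{4K}q^{a/2}|\zeta|^{a'}\qquad(0\le a,a'\le K)
\]
is within $O(k^{-1/5})$ of $S$. Distinct values differ by at least $k^{-o(1)}$,
by the bounds on degree and height. All the values lie between
$t^{4K}\Lambda^{-CK}$ and $t^{4K}\Lambda^{CK}$, with $C$ independent of $K$. By
Lemma \ref{window} there are $O(K)$ distinct values. For a large constant $K$,
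two of the $(K+1)^2$ numbers therefore coincide. Taking $p=K!$, we find that
every nonzero $\zeta^2$ is a power of $\rho$ with bounded integer exponent.

Summing (\ref{sl}), we see that
$c_l-\sum_{\zeta\ne0}\sigma_\zeta\zeta^l/(\zeta-1)$ is constant for
$1\le l\le n'$. This gives $F$ and $G$, with
$g=\sum_{\zeta^2=q}\sigma_\zeta\zeta/(\zeta-1)\ge k^{-o(1)}$. Finally $\rho^L$
is at least a fixed positive power of $k$, so $c_{2L}\ge c_{2L-1}$ gives
$f\ge(1-o(1))g/q$.
\end{pf}

\section{The cosines for $\theta_1$}

We keep the notation of Theorem \ref{laurent}. Our goal in this section is to
find the numbers $U_l=u_{2l}(t)$ for $l\le L+1$. Put
$\gamma_l=c_{2l}c_{2l-1}$ and $\beta_l=b_{2l}b_{2l+1}$, where
$\gamma_0=\beta_{D'}=0$ and $D'=\lfloor D/2\rfloor$. On sequences indexed by
$0,\ldots,D'$ define
\[
(\A h)_l=k^2h_l+\gamma_l(h_{l-1}-h_l)+\beta_l(h_{l+1}-h_l).
\]
For $w\in S$ the sequence $(u_{2l}(w))_l$ is an eigenvector of $\A$ with
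eigenvalue $k^2w^2$. Next put
\[
\gamma(Z)=F(Z)G(Z/\rho),\qquad\beta(Z)=(k-F(Z))(k-G(Z)).
\]
Define $\hA$ on sequences indexed by $\Z$ like $\A$, but with coefficients
$\gamma(\rho^l),\beta(\rho^l)$. Then $\A$ and $\hA$ agree in rows $1,\ldots,L$.
For $w\in\C^*$,
\begin{equation}\label{geom}
\hA\,w^l=w^l\bigl(k^2+\gamma(\rho^l)(w^{-1}-1)+\beta(\rho^l)(w-1)\bigr).
\end{equation}
The coefficient of the highest term $(wq^2)^l$ is
\[
T_0(w)=fg(1-w)(q^{-1}w^{-1}-1).
\]
Fix a constant integer $r\ge6p+2$ that exceeds the number of zeros of
$\beta\gamma$ in $\C^*$, counted with multiplicity.

\begin{lemma}\label{chi}
With reference to Notation \ref{B}, there is a monic polynomial $\chi$ of
degree $N=o(n)$ such that $\chi(\A)U^i=0$ for $0\le i\le r$. Its zeros are
simple and are squares of eigenvalues of $\Gamma$. (Powers of sequences are
taken entrywise.)
\end{lemma}
\begin{pf}
Let the zeros of $\chi$ be the numbers $k^2w^2$ with $w\in S$ and
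$m(w)\le m(t)^r$. By Section 3 we have $\chi(\A)U^i=0$. It remains to bound
$N$.

Let $l$ be least with $c_l>kt^2/4$. Then $u_l(t)\ge(t/2)^l$ by Lemma
\ref{ratio}, and $k_i\le2(4/t^2)^Dk_l$ for all $i$. Hence
$m(t)\le2(D+1)(4/t^2)^{2D}=k^{o(n)}$. On the other hand, for fixed
$0<\eta\le1/3$, Lemma \ref{mult} gives $m(w)\ge(k^\eta/4)^n$ whenever
$|w|\le k^{-\eta}$. So all the $w$ in question satisfy $|w|\ge k^{-o(1)}$. By
Lemma \ref{window} there are $o(n)$ of them.
\end{pf}

\begin{lemma}\label{curve}
With reference to Lemma \ref{chi}, there is a polynomial $\hat U$ in
$Y=\rho^{-l}$ such that $\hat U_l=U_l$ for $0\le l\le L+1$. Moreover
$\hA\hat U=\theta_1^2\hat U$ and $\chi(\hA)\hat U^r=0$.
\end{lemma}
\begin{pf}
Define a birational map $\Phi(Z,\xi)=(\rho Z,\xi')$ of $\C^*\times\mathbb P^1$
by
\begin{equation}\label{ric}
\beta(\rho Z)(\xi'-1)+\gamma(\rho Z)(\xi^{-1}-1)=\theta_1^2-k^2 .
\end{equation}
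By Lemma \ref{ratio}, $U_l>0$ for $l\le L+1$. Put $P_l=(\rho^l,U_{l+1}/U_l)$.
For $0\le l<L$ the map $\Phi$ sends $P_l$ to $P_{l+1}$, and is a local
isomorphism there. Define rational functions $\Xi_i$ $(i\in\Z)$ by $\Xi_0=1$
and $\Xi_{i+1}=\Xi_i\cdot(\xi\circ\Phi^i)$. By (\ref{ric}) they satisfy a
three-term recurrence. So $\Xi_i$ has degree at most 1 in $\xi$, and for
$|i|\le N$ the coefficients have degree $O(N)$ in $Z$ over a common
denominator. Write $(\chi(\hA)h)_l=\sum_{|i|\le N}\chi_i(\rho^l)h_{l+i}$ with
Laurent polynomials $\chi_i$, and put
\[
\Psi(Z,\xi)=\sum_{|i|\le N}\chi_i(Z)\,\Xi_i^r .
\]
This is a polynomial in $\xi$ of degree at most $r$, and it has degree $O(N)$
in $Z$. By Lemma \ref{chi} it vanishes at $P_l$ for $N<l\le L-N$.

We first show that $\Psi\ne0$. Fix such an $l$. Solve $\hA h=\theta_1^2h$ on
$[l-N,l+N]$ downwards from $h_{l+N}=0$, $h_{l+N-1}=1$. Since
$\gamma_i\le k^{1/3+o(1)}$ and $k^2-\beta_i\le k^{7/6+o(1)}$, induction gives
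$h_{i-1}\ge k^{3/2}h_i$. Expand $\chi(\hA)$ as a sum over paths with $N$ steps.
The entries of each factor are at most $k^2$ in absolute value, and
$\gamma_i\ge1$. Consider a path that ends $i$ places above $l-N$. At most $i$
of its steps fail to reach a new minimum, and there are at most $N^i$ such
paths. So $|\chi_{-N+i}(\rho^l)|\le(Nk^2)^i\chi_{-N}(\rho^l)$. Hence the term
$\chi_{-N}(\rho^l)h_{l-N}^r$ dominates the sum of the others, and $\Psi\ne0$.

Next we find an invariant curve. The curve $\Psi=0$ has at most $r$ irreducible
components $\mathcal C_i$ on which $Z$ is not constant. The $\mathcal C_i$ and
the $\Phi(\mathcal C_i)$ have degree $O(N)$ in $Z$ and at most $r$ in $\xi$. So
any two distinct ones meet in $O(N)$ points. The other components of $\Psi=0$
contain $O(N)$ of the $P_l$. Since $N=o(L)$, there are $r+1$ consecutive
indices $l$ in $(N,L-N]$ for which $P_l$ lies on some $\mathcal C_i$ and on no
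other curve just named. Along these indices $\Phi$ maps the component through
$P_l$ onto the component through $P_{l+1}$. So $\Phi$ permutes some of the
components cyclically. Their union contains all of $P_0,\ldots,P_L$.

Let $\mathcal C$ be the normalization of this union over $\C^*$. Then $\Phi$
acts on $\mathcal C$ as an automorphism, and we can lift $P_0,\ldots,P_L$ to
part of an orbit. The set of branch values of $Z:\mathcal C\to\C^*$ is finite
and invariant under multiplication by $\rho$, so it is empty. Thus each
component of $\mathcal C$ is a copy of $\C^*$, with a coordinate $x$ such that
$Z$ is a positive power of $x$. The function $\xi$ is not identically 0 or
$\infty$ on any component, since every component contains some $P_l$.

Now we examine the divisor of $\xi$. For $P\in\mathcal C$ let $v_i$ be the
order of $\Xi_i$ at $P$. On $\mathcal C$ we have
$\sum_i\chi_i(\rho^jZ)\Xi_{i+j}^r=0$ for all $j\in\Z$. The coefficients
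\[
\chi_N=\prod_{i=0}^{N-1}\beta(\rho^iZ),\qquad
\chi_{-N}=\prod_{i=0}^{N-1}\gamma(\rho^{-i}Z)
\]
vanish to order less than $r$ at every point. Hence each $v_i$ is at least the
minimum of the preceding $2N$ terms, and at least the minimum of the following
$2N$ terms. So the minimum of $2N$ consecutive terms is a constant
$-\Delta(P)\le0$. The sequence $v_i$ is eventually constant in both directions,
so it equals $-\Delta(P)$ for large $|i|$. Also
$\Delta(\Phi^iP)=v_i+\Delta(P)$. Only finitely many orbits meet the divisor of
$\xi$. So $\Delta$ is a finite effective divisor, and the divisor of $\xi$ is
$\Delta\circ\Phi-\Delta$. Moreover $\Delta(P_0)=0$, since at $P_0$ we have
$v_0=\cdots=v_L=0$.

Let $\Omega$ be the function with divisor $\Delta$ which on each component is a
polynomial in $1/x$ with constant term 1. By (\ref{ric}), the values of $\xi$
over $Z=\infty$ form a periodic orbit of $\xi\mapsto1+(1-\xi^{-1})/q$. This
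M\"obius map is hyperbolic, with fixed points 1 and $1/q$. So these values all
equal one number $\kappa\in\{1,1/q\}$. The function
$\xi\,\Omega/(\Omega\circ\Phi)$ has no zeros or poles on $\mathcal C$, and has
value $\kappa$ over $\infty$. So it equals $\kappa$.

Define $\hat U_l=\kappa^l\Omega(\Phi^lP_0)/\Omega(P_0)$ for $l\in\Z$. This
agrees with $U_l$ for $0\le l\le L+1$. It satisfies the two stated equations,
since (\ref{ric}) and $\Psi=0$ hold identically on $\mathcal C$. It is a finite
linear combination of sequences $w^l$ with $w\in\C^*$. By (\ref{geom}), the
part of $\hat U$ belonging to a coset of $\rho^{\Z}$ is again an eigenvector.
The $w$ of largest modulus in this part satisfies $T_0(w)=0$, so
$w\in\{1,1/q\}$. Hence $\hat U$ is a polynomial in $Y$.
\end{pf}

\begin{lemma}\label{onesided}
With reference to Lemma \ref{curve}, $F$ and $G$ are polynomials, and
$\rho^{-\deg\hat U}\sim t^2$. Moreover $\chi(\hA)\hat U^i=0$ for $0\le i\le r$.
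\end{lemma}
\begin{pf}
Suppose the lowest power of $Z$ in $\gamma$ or $\beta$ is $Z^{-e}$ with $e>0$.
By (\ref{geom}), $\hA$ raises a positive $Y$-degree by exactly $e$, with at
most one exceptional degree. The exception must be $\deg\hat U$, which is
positive. Then $\hat U^r,\hA\hat U^r,\ldots$ have strictly increasing degrees,
contradicting $\chi(\hA)\hat U^r=0$. So $\beta$ is a polynomial. Since $k-F$
and $k-G$ have nonzero constant terms, $F$ and $G$ are polynomials.

Thus $\hA Y^i$ equals $\Theta(\rho^{-i})Y^i$ plus lower powers of $Y$, where
\[
\Theta(w)=k^2+\gamma(0)(w^{-1}-1)+\beta(0)(w-1).
\]
For $0<w\le1$ this is $k^2w+\gamma(0)/w+O(k^{1+o(1)})$. Put
$\lambda=\rho^{-\deg\hat U}$. Then $\Theta(\lambda)=\theta_1^2$, and
$\Theta(\lambda^r)$ is a zero of $\chi$. The latter gives
$|\gamma(0)|\lambda^{-r}\le3k^2$, whence $|\gamma(0)|/\lambda\le k^{1+o(1)}$.
The former now gives $\lambda\sim t^2$, so $\deg\hat U=o(n)$. The exponents of
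the Laurent polynomial $\chi(\hA)\hat U^i$ therefore lie in an interval of
length $o(n)$. It vanishes for $N<l\le L-N$, so it is zero.
\end{pf}

\begin{lemma}\label{linear}
With reference to Lemma \ref{curve}, $F=fZ^p+F(0)$ and $G=gZ^p+G(0)$. Moreover
$\hat U$ is a polynomial in $Y^p=q^{-l}$.
\end{lemma}
\begin{pf}
Let $W$ be the $\hA$-invariant space generated by $1,\hat U,\ldots,\hat U^r$.
It has finite dimension by Lemma \ref{onesided}. By the {\it order} of a
nonconstant Laurent polynomial in $Y$ we mean its least nonzero exponent. By
(\ref{geom}), if $h$ has order $i\notin\{p,2p\}$ then $\hA h$ has order $i-2p$.
Hence every order occurring in $W$ is a positive multiple of $p$, and $\hat U$
has order $p$ or $2p$. Remove the constant term of $\hat U$, square if
necessary, and rescale. We obtain a polynomial $h$ with lowest term $Y^{2p}$,
such that $h^i\in W$ for $i\le r/2$.

Suppose $Z^{p-a}$ occurs in $F$ or $G$ for some $0<a<p$. Take $a$ minimal, and
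let $f',g'$ be the two coefficients. The coefficients of $Z^{2p-a}$ in $\gamma$
and $\beta$ are $(f'g+fg'\rho^a)/q$ and $f'g+fg'$, which are not both zero. So
\[
\hA Y^i=T_0(\rho^{-i})Y^{i-2p}+T_1(\rho^{-i})Y^{i-2p+a}+\text{higher powers},
\]
where $T_1(w)$ is a nonzero combination of $w^{-1},1,w$.

Let $e(i)$ be the coefficient of $Y^{2pi+a}$ in $h^i$. It is a polynomial in
$i$ of degree less than $p$, and $e(0)=0$. Let $2\le i\le r/2$ and put
$w=q^{-2i}$. The element $\hA h^i-T_0(w)h^{i-1}$ of $W$ involves only exponents
above $2p(i-1)$, and hence only exponents at least $2p(i-1)+p$. Therefore
\[
e(i)\,T_0(w\rho^{-a})+T_1(w)=e(i-1)\,T_0(w).
\]
This holds for $3p$ consecutive values of $i$, so it holds identically in the
two variables $i,w$. If $e\ne0$, the leading coefficients in $i$ give
$T_0(w\rho^{-a})=T_0(w)$, which is false. So $e=0$ and $T_1=0$, a
contradiction.

The last assertion follows by repeating the end of the proof of Lemma
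\ref{curve} with the cosets of $q^{\Z}$.
\end{pf}

\begin{theorem}\label{degone}
With reference to Lemma \ref{curve}, $\hat U$ has degree 1 in $q^{-l}$.
\end{theorem}
\begin{pf}
Write $y=q^{-l}$ and let $j$ be the degree. Then $q^j\sim t^{-2}$. The operator
$\hA$ preserves $\C[y]$, and is triangular with diagonal entries
$\Theta_i=\Theta(q^{-i})$. For $i\le2j+1$ we have
$\Theta_i=k^2q^{-i}+O(k^{1+o(1)})$, so these entries are strictly decreasing.
Let $\pi_i=y^i+\kappa_iy^{i-1}+\cdots$ be the corresponding eigenvectors. Then
$\hat U$ is a multiple of $\pi_j$. By (\ref{geom}), the coefficient of
$y^{i-1}$ in $\hA y^i$ is $k(f+g)(1-q^{-i})+O(k^{o(1)})$. Dividing by
$\Theta_i-\Theta_{i-1}$ we get
\[
\kappa_i=-(f+g)[i]/k+O(k^{-2+o(1)}).
\]
Hence $\kappa_1+\kappa_j-\kappa_{j+1}\sim(f+g)(q^j-1)/k$, and this is nonzero.

On polynomials of degree at most $2j+1$, let $\mathcal L$ be the coefficient of
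$\pi_0$. For $a+a'\le2j+1$, the sequence
$\pi_a(l)\pi_{a'}(l+1)-\pi_{a'}(l)\pi_a(l+1)$ is a polynomial in $y$ with no
constant term. So it equals $h_{l+1}-h_l$ for a polynomial $h$ of degree at
most $a+a'$. Then $\pi_a\hA\pi_{a'}-\pi_{a'}\hA\pi_a=(\hA-k^2)h$, on which
$\mathcal L$ vanishes. Thus $\mathcal L(\pi_a\pi_{a'})=0$ if $a\ne a'$.
Expanding $\pi_1\pi_j$ in the $\pi_i$, we obtain
\begin{equation}\label{L}
\mathcal L(\pi_1\pi_j^2)=(\kappa_1+\kappa_j-\kappa_{j+1})\,\mathcal L(\pi_j^2).
\end{equation}
Put $\chi^*(x)=\chi(x)/(x-k^2)$. Then $\chi^*(\A)U^2$ is the constant
$\chi^*(k^2)\nu(\{1,-1\})$, and $\chi^*(\hA)\hat U^2$ is the constant
$\chi^*(k^2)\mathcal L(\hat U^2)$. They agree at $l=N+1$, and $\nu(\{1\})>0$.
So $\mathcal L(\pi_j^2)\ne0$. By (\ref{L}) and orthogonality, $\pi_1$ occurs in
$\pi_j^2$. Hence $\Theta_1$ is a zero of $\chi$, and so the square of an
eigenvalue. But $\theta_1^2=\Theta_j\le\Theta_1<k^2$. Therefore $j=1$.
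\end{pf}

\section{The remaining intersection numbers}

So far our formulae hold on an initial segment of the array. We now extend
them.

\begin{theorem}\label{global}
With reference to Notation \ref{B}, the number $q$ is an integer and
(\ref{array}) holds for all subscripts up to $D$. The halved graphs of $\Gamma$
have classical parameters.
\end{theorem}
\begin{pf}
By Theorem \ref{degone}, for $i\le3$ there is a polynomial $\psi_i$ of degree
at most $i$ with $\hA\hat U^i=\psi_i(\hat U)$. The sequence $\A U^i-\psi_i(U)$
is annihilated by $\chi(\A)$, and vanishes for $1\le l\le L$. Each of its
eigencomponents is obtained by applying a polynomial in $\A$ of degree less
than $N$. So each vanishes at two consecutive indices, and is zero. Hence
$\A U^i=\psi_i(U)$. Consequently, for $i=1,2,3$ and $0\le l\le D'$, the sum
\[
\gamma_l(U_{l-1}-U_l)^i+\beta_l(U_{l+1}-U_l)^i
\]
is a polynomial in $U_l$, and the corresponding sum for $\hA,\hat U$ is the
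same polynomial in $\hat U_l$.

Regard the three sums as the moments of order $0,1,2$ of a signed measure on
the two points $U_{l\pm1}-U_l$. By Lemma \ref{mt}, one point is positive and
one is negative, and the same holds for $\hat U$. Suppose that $U$ and $\hat U$
agree at $l$ and at one neighbouring index. Then the two measures are carried
by at most three points in all, so they are equal. Thus
$\gamma_l=\gamma(\rho^l)$ and $\beta_l=\beta(\rho^l)$, and $U,\hat U$ agree at
the other neighbouring index if it lies in $[0,D']$. By induction this holds
for $0\le l\le D'$.

At $l=0$ we get $F(1)=0$, since $G(1)=1$ and $\beta_0=k(k-1)$. So
$F(\rho^l)=c_2[l]$ and $G(\rho^l)=1+(c_3-1)[l]$. The numbers $\gamma_l,\beta_l$
determine $c_2,c_3,\ldots,c_D$ in turn, and (\ref{array}) follows. Put
$\alpha=c_3-1$. Using $k=c_D$, we find that the halved graphs have classical
parameters $(D',q,\alpha,B)$. Here $B=k-1$ for $D$ even, and $B=\alpha k/c_2$
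for $D$ odd. In particular $q$ is an integer.
\end{pf}

\begin{lemma}\label{alpha}
With reference to Theorem \ref{global}, either $c_3\in\{q,q+1\}$, or $q=q_0^2$
for an integer $q_0\ge2$ and $c_i=(q_0^i-1)/(q_0-1)$ for $0\le i\le D$.
\end{lemma}
\begin{pf}
By (\ref{sl}) we have $1\le\alpha=s_1+s_2\le2q$. Also $c_2\le\alpha+1$. Put
$x=[D']$. Then $B=B(x)$ is $c_2x-1$ for $D$ even, and $\alpha(1+\alpha x)/c_2$
for $D$ odd. The integer (\ref{clmult}) equals
\[
\frac{xB\,\Pi}{(\alpha x-\alpha+q)(B-\alpha+q)},\qquad
\Pi=q^2+\alpha(x-1-q)+((q-1)x+1)B .
\]
After clearing $c_2$, each linear factor of the denominator divides the
numerator at $x=[D']$. So its value divides their resultant, which is at most
$q^{O(1)}$ in absolute value. Since $D'\to\infty$, both resultants vanish. Thus
$xB\Pi$ vanishes at $x_1=1-q/\alpha$, and at the point $x_2$ with
$B(x_2)=\alpha-q$. We compute
\[
\Pi(x_1)=q(\alpha-q+1)(B(x_1)-\alpha)/\alpha,\qquad
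\Pi(x_2)=q(\alpha-q+1)(x_2-1).
\]
Assume $\alpha\notin\{q-1,q\}$. Then $B(x_1)\in\{0,\alpha\}$ and
$x_2\in\{0,1\}$. For $D$ even we have $B(x_1)<\alpha$ and $x_2\ne0$. For $D$
odd we have $B(x_1)\ne0$ and $x_2<1$. In both cases we obtain
$c_2(\alpha-q)=\alpha$ and $c_2=\alpha-q+1$. With $q_0=c_2-1$ this gives
$q=q_0^2$ and $\alpha=q_0^2+q_0$. Now use (\ref{array}).
\end{pf}

\section{The main results}

We now drop Notation \ref{A} and collect what we have proved.

\begin{theorem}\label{main}
There is an absolute constant $\varepsilon>0$ with the following property. Let
$\Gamma$ be a bipartite distance-regular graph with diameter $D\ge4$, valency
$k\ge3$ and second largest eigenvalue $\theta_1>k^{1-\varepsilon}$. Then the
halved graphs of $\Gamma$ are $Q$-polynomial, and one of the following
(i)--(iv) holds.
\begin{description}
\item[{\rm (i)}] $\Gamma$ has the intersection array of the $D$-cube or of the
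folded $2D$-cube.
\item[{\rm (ii)}] $\Gamma$ is a doubled Odd graph or a doubled Grassmann graph.
\item[{\rm (iii)}] There is an integer $q_0\ge2$ such that
$c_i=(q_0^i-1)/(q_0-1)$ for $0\le i\le D$.
\item[{\rm (iv)}] There is an integer $q\ge2$ such that (\ref{array}) holds for
all subscripts up to $D$. Moreover either $c_3=q$, or $c_3=q+1$ and $c_2\ge2$.
\end{description}
\end{theorem}
\begin{pf}
In cases (ii)--(iv) and for the cube, (\ref{array}) holds, so the halved graphs
have classical parameters. The halved folded cubes are also $Q$-polynomial
\cite{bcn}. So it suffices to obtain the list.

Suppose no $\varepsilon$ works. For each $i\ge1$ choose a graph with
$\theta_1>k^{1-1/i}$ that satisfies none of (i)--(iv). Since $\theta_1<k$, no
graph is chosen infinitely often. By Lemma \ref{known}(i) we have $k\to\infty$,
so Notation \ref{A} applies. Consider the cases of Corollary \ref{cases}. By
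Theorem \ref{cube}, case (a) is impossible and case (b) gives (i). Case (c)
gives (ii). In case (d), Theorem \ref{global} and Lemma \ref{alpha} give (iii)
or (iv), unless $c_2=1$ and $c_3=c_4=q+1$. In that event Lemma \ref{known}(ii)
gives (ii). So every case leads to a contradiction.
\end{pf}

We do not know whether graphs as in (iv) exist for large $D$. We finish with a
consequence for the multiplicities.

\begin{corollary}\label{cor}
There is an absolute constant $\delta>0$ with the following property. Let
$\Gamma$ be a bipartite distance-regular graph with vertex set $X$, diameter
$D\ge4$ and valency $k\ge3$, satisfying none of (i)--(iv) in Theorem
\ref{main}. Then every eigenvalue of $\Gamma$ other than $\pm k$ has
multiplicity at least $|X|^\delta$.
\end{corollary}
\begin{pf}
These multiplicities are at least 2, so by Lemma \ref{known}(i) we may assume
$k^{\varepsilon/2}\ge8$. Put $L=2\lfloor D/4\rfloor\ge D/4$. For $1\le l<L$ we
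have $b_{l+1}\ge c_{l+1}$, so $b_{l+1}\ge k/2$. By Lemma \ref{mt} and Theorem
\ref{main}, $c_l\le2k^{1-2\varepsilon}$. Lemma \ref{mult} with
$\tau=2k^{-\varepsilon}$ shows that the multiplicities are at least
$k^{\varepsilon D/8}$. Since $|X|\le k^{D+1}$, the result follows.
\end{pf}

\end{document}
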